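\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Prob}{Prob}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Products of random reflections]{A short proof of the expected length
formulas for products of random reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sj\"ostrand's formulas for the expected length of a
product of $t$ random reflections in a Coxeter group of type A, B, D or I,
including his formulas for the probability of each individual inversion.
Types A, B and D all come from one identity about a pair of roots. The same
identity applies to $E_6$, $E_7$ and $E_8$.
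\end{abstract}

\maketitle

\section{Introduction}
\noindent
In 2000, Eriksson, Eriksson and Sj\"ostrand~\cite{ees} asked how many
inversions a product of $t$ random adjacent transpositions has on average.
Exact answers came from Eriksen~\cite{eriksen} in 2005 and from
Bousquet-M\'elou~\cite{bm} in 2010.

Also in 2010, Sj\"ostrand~\cite{sjostrand} solved the problem for arbitrary
transpositions, and more generally for random reflections in the groups $A_n$,
$B_n$, $D_n$ and $I_2(m)$. In the first three families the expected length is a
constant plus two exponentials in $t$, and so is the probability of any given
inversion. In 2013, Hultman~\cite{hultman} recovered the expected length in
type A from the characters of the symmetric group.

Here we prove these formulas again, by a simpler argument. To find the average
effect of a reflection on the sign of a root $\alpha$, we first conjugate every
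reflection by $s_\alpha$. This leaves the average unchanged, and in types A and
D it gives
\[
\sgn(s_\alpha s_\beta s_\alpha\,\alpha)
=\bigl(1-\ip\alpha\beta^2\bigr)\sgn\alpha+\ip\alpha\beta
\]
for every positive root $\beta$. The right-hand side is a quadratic polynomial
in $\beta$, so it is easy to sum. Type B then follows from type D by adding
$n-2$ to two eigenvalues.

Section~\ref{sec:def} translates inversions into roots, and
section~\ref{sec:known} describes the earlier proofs and what we take from
them. The dihedral groups are dealt with in section~\ref{sec:I}. The main
argument is in section~\ref{sec:ADB}, and section~\ref{sec:end} records what it
gives in type E.

\section{Definitions and notation}\label{sec:def}
\noindent
Let $W$ be a finite Coxeter group with length function $\ell$ and set of
reflections $T$, and put $N=\abs{T}$. We write $\pi^{(t)}$ for a product of $t$
independent, uniformly distributed elements of $T$, and $E^W_{T,\ell}(t)$ for
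the expected value of $\ell(\pi^{(t)})$.

We regard $A_{n-1}$, $B_n$ and $D_n$ as the groups of permutations, signed
permutations and even-signed permutations of size $n$. They act on $\R^n$ by
$\pi e_i=e_{\pi_i}$, where $e_1,\dotsc,e_n$ is the standard orthonormal basis
and $e_{-i}=-e_i$. The \emph{sign} $\sgn x=\pm1$ of a nonzero vector $x$ is the
sign of its last nonzero coordinate, and we call $x$ positive or negative
accordingly. Then $\sgn(e_j-e_i)=\sgn(j-i)$ for distinct
$i,j\in\{\pm1,\dotsc,\pm n\}$, so
\[
\pi_i>\pi_j\quad\Longleftrightarrow\quad\pi(e_j-e_i)\text{ is negative.}
\]
The sets $P$ of \emph{positive roots} in the three types are
\begin{align*}
P_A&=\{e_j-e_i\,:\,1\le i<j\le n\},\\
P_D&=\{e_j-e_i\,:\,1\le\abs{i}<j\le n\},\\
P_B&=P_D\cup\{e_1,\dotsc,e_n\}.
\end{align*}
The group permutes the \emph{root system} $\Phi=P\cup-P$. The set $T$ consists
of the orthogonal reflections $s_\beta$ along the vectors $\beta\in P$, and it
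is closed under conjugation. The length $\ell(\pi)$ is the number of
$\alpha\in P$ for which $\pi\alpha$ is negative. These textbook facts
(see~\cite{bb} or~\cite[Ch.~1]{humphreys}) are all that
section~\ref{sec:ADB} assumes.

\section{Known results}\label{sec:known}
\noindent
Theorems~\ref{th:I}, \ref{th:A}, \ref{th:D} and~\ref{th:B} below are due to
Sj\"ostrand~\cite{sjostrand}. For each of the types A, B and D he sets up a
recurrence for the matrix of inversion probabilities and antisymmetrizes it. He
solves the result by showing that an operator $Q$, built from row and column
sums, satisfies $Q^2=nQ$ in type A and $Q^2=(2n-2)Q$ in types B and D. The
second relation takes an expansion into double sums and two symmetries of the
matrices. We keep his idea of antisymmetrizing, which for us means working with
expected signs, and our two eigenfunctions are the ones visible in his answer.
The three matrix recurrences, the operators $Q$ and the relations for $Q^2$ are
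not needed.

The other proof known to us covers type A. It combines a character formula for
the number of factorizations of a permutation with the following expansion.

\begin{theo}[Hultman, 2013]
For $n\ge3$, the class function that gives the mean number of inversions on
each conjugacy class of $A_{n-1}$ is
\[
\frac{n(n-1)}{4}\chi^{(n)}-\frac{n+1}{6}\chi^{(n-1,1)}
-\frac16\chi^{(n-2,1,1)}.
\]
\end{theo}
To prove it, Hultman~\cite{hultman} splits a class into seven parts and
conjugates by the transposition $(i,j)$ to pair off the permutations in one of
them. Our conjugation by $s_\alpha$ is the same involution, applied to
reflections only.

Two results on simply laced root systems are close to Lemma~\ref{lm:main},
although we use neither. Reiner, Saliola and Welker~\cite[Ch.~3]{rsw} decompose
the space of odd functions on the roots in order to diagonalize a different
operator. Panyushev~\cite[Sec.~3]{panyushev} counts the positive roots that can
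be added to a given positive root to produce a root, and his count is
equivalent to equation~\eqref{eq:onestep}. Our contribution is the direct
derivation of~\eqref{eq:onestep} and its use to obtain all three of
Sj\"ostrand's theorems on Weyl groups.

\section{The dihedral groups}\label{sec:I}
\noindent
This case is already easy in~\cite{sjostrand}, and we include essentially the
same argument for completeness.

\begin{theo}\label{th:I}
Let $m\ge2$ and $t\ge1$. Then $E^{I_2(m)}_{T,\ell}(t)$ equals $\frac m2$ for
even $m$ and $\frac m2-\frac{(-1)^t}{2m}$ for odd $m$.
\end{theo}
\begin{proof}
The $m$ reflections form a coset of the subgroup of elements of even length.
Hence $\pi^{(t)}$ is uniform among the $m$ elements whose length has the parity
of $t$. The $2m$ lengths in the group can be listed as the pairs $\{k-1,k\}$
for $1\le k\le m$, and the member of the $k$th pair with the parity of $t$ is
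$k-\frac12+\frac12(-1)^{k+t}$. Now average over $k$.
\end{proof}

\section{The Weyl groups of type A, D and B}\label{sec:ADB}

\subsection{An operator and a lemma}

\begin{defi}
For a function $f\colon\Phi\to\R$, let $(Mf)(\alpha)=\sum_{r\in T}f(r\alpha)$.
\end{defi}
The expected value of $\sgn(\pi^{(t)}\alpha)$ is $N^{-t}(M^t\sgn)(\alpha)$.
Suppose that we can write $\sgn=q+g$ on $\Phi$, where $Mq=N\lambda q$ and
$Mg=N\mu g$. Then this expected value is $q(\alpha)\lambda^t+g(\alpha)\mu^t$
(with $0^0=1$), so for $\alpha\in P$,
\begin{equation}\label{eq:prob}
\Prob\bigl(\pi^{(t)}\alpha\text{ is negative}\bigr)
=\frac12-\frac{q(\alpha)}{2}\lambda^t-\frac{1-q(\alpha)}{2}\mu^t.
\end{equation}
Summing over $P$ gives
\begin{equation}\label{eq:length}
E^W_{T,\ell}(t)=\frac N2-\frac K2\lambda^t-\frac{N-K}{2}\mu^t,
\qquad\text{where }K=\sum_{\alpha\in P}q(\alpha).
\end{equation}
The lemma provides such a splitting.

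\begin{lemma}\label{lm:main}
Let $\Phi$ be a root system with $\ip\alpha\alpha=2$ and $\ip\alpha\beta\in\Z$
for all $\alpha,\beta\in\Phi$. Assume that, for some $h>0$,
\begin{equation}\label{eq:h}
\sum_{\beta\in P}\ip\alpha\beta\beta=h\alpha\qquad\text{for all }\alpha\in\Phi.
\end{equation}
Put $\sigma=\sum_{\beta\in P}\beta$, $q(\alpha)=\ip\alpha\sigma/h$ and
$g=\sgn-q$. Then
\[
Mq=(N-h)q\qquad\text{and}\qquad Mg=(N-2h)g.
\]
Thus \eqref{eq:prob} and~\eqref{eq:length} hold with $\lambda=1-h/N$,
$\mu=1-2h/N$ and $K=\ip\sigma\sigma/h$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Phi$. As $s_\beta\alpha=\alpha-\ip\alpha\beta\beta$,
equation~\eqref{eq:h} says that $\sum_{r\in T}r\alpha=(N-h)\alpha$. Since $q$
is linear, this gives $Mq=(N-h)q$.

Next, let $\beta\in P$ and $c=\ip\alpha\beta$. Then
\[
s_\alpha s_\beta s_\alpha\,\alpha=-s_\alpha(\alpha-c\beta)
=(1-c^2)\alpha+c\beta.
\]
By the Cauchy--Schwarz inequality, either $c=0$, or $c=\pm1$, or
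$\alpha=\pm\beta$ and $c=2\sgn\alpha$. The vector above is then $\alpha$,
$c\beta$ or $-\alpha$, respectively, and in each case
\[
\sgn(s_\alpha s_\beta s_\alpha\,\alpha)=(1-c^2)\sgn\alpha+c.
\]
Sum this over $\beta\in P$. The reflections $s_\alpha s_\beta s_\alpha$ run
through $T$. The numbers $c^2$ add up to $h\ip\alpha\alpha=2h$ by~\eqref{eq:h},
and the numbers $c$ add up to $hq(\alpha)$. Hence
\begin{equation}\label{eq:onestep}
(M\sgn)(\alpha)=(N-2h)\sgn\alpha+hq(\alpha).
\end{equation}
Subtracting $Mq=(N-h)q$ leaves $Mg=(N-2h)g$.
\end{proof}

The roots of types A and D have squared length $2$ and integer coordinates, so
for these types we only have to find $h$ and $\sigma$.

\subsection{The symmetric groups}

\begin{theo}\label{th:A}
Let $W=A_{n-1}$ with $n\ge2$, and let $t\ge0$. Put $\lambda=1-\frac{2}{n-1}$
and $\mu=1-\frac{4}{n-1}$.
\begin{enumerate}
\item[(a)] We have
\[
E^{A_{n-1}}_{T,\ell}(t)=\frac{n(n-1)}{4}-\frac{n^2-1}{6}\lambda^t
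-\frac{(n-1)(n-2)}{12}\mu^t.
\]
\item[(b)] For $1\le i<j\le n$,
\[
\Prob\bigl(\pi^{(t)}_i>\pi^{(t)}_j\bigr)
=\frac12-\frac{j-i}{n}\lambda^t+\left(\frac{j-i}{n}-\frac12\right)\mu^t.
\]
\end{enumerate}
\end{theo}
\begin{proof}
The coordinates $\alpha_i$ of a root add up to zero, so the $k$th coordinate of
the sum in~\eqref{eq:h} is $\sum_{i}(\alpha_k-\alpha_i)=n\alpha_k$. Thus
Lemma~\ref{lm:main} applies with $h=n$, $N=\binom n2$ and
$\sigma=\sum_{k=1}^n(2k-n-1)e_k$. This gives
\[
q(e_j-e_i)=\frac{2(j-i)}{n},\qquad
K=\frac1n\sum_{k=1}^n(2k-n-1)^2=\frac{n^2-1}{3}.\qedhere
\]
\end{proof}

\subsection{The groups of type D}

\begin{theo}\label{th:D}
Let $W=D_n$ with $n\ge2$, and let $t\ge0$. Put $\lambda=1-\frac2n$ and
$\mu=1-\frac4n$.
\begin{enumerate}
\item[(a)] We have
\[
E^{D_n}_{T,\ell}(t)=\frac{n(n-1)}{2}-\frac{n(2n-1)}{6}\lambda^t
-\frac{n(n-2)}{6}\mu^t.
\]
\item[(b)] For $1\le\abs i<j\le n$,
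\begin{equation}\label{eq:pair}
\Prob\bigl(\pi^{(t)}_i>\pi^{(t)}_j\bigr)
=\frac12-\frac{j-i-1+\sgn i}{2(n-1)}\,(\lambda^t-\mu^t)-\frac{\mu^t}{2}.
\end{equation}
\end{enumerate}
\end{theo}
\begin{proof}
For $1\le i<j\le n$, the two roots $e_j\pm e_i$ together contribute
$2\alpha_ie_i+2\alpha_je_j$ to the sum in~\eqref{eq:h}, and $2e_j$ to $\sigma$.
Thus Lemma~\ref{lm:main} applies with $h=2n-2$, $N=n(n-1)$ and
$\sigma=2\sum_{k=1}^n(k-1)e_k$. Since $\ip{e_i}{\sigma}=2(i-\sgn i)$ for $i$ of
either sign, this gives
\[
q(e_j-e_i)=\frac{j-i-1+\sgn i}{n-1},\qquad
K=\frac{2}{n-1}\sum_{k=1}^n(k-1)^2=\frac{n(2n-1)}{3}.\qedhere
\]
\end{proof}

The statement in~\cite{sjostrand} also allows $n=1$. As $D_1$ has no
reflections, only $t=0$ makes sense there, and both sides of (a) are zero.

\subsection{The hyperoctahedral groups}

\begin{theo}\label{th:B}
Let $W=B_n$ with $n\ge1$, and let $t\ge0$. Put $\lambda=1-\frac2n$ and
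$\mu=1-\frac4n+\frac{2}{n^2}$.
\begin{enumerate}
\item[(a)] We have
\[
E^{B_n}_{T,\ell}(t)=\frac{n^2}{2}-\frac{n(n+1)}{3}\lambda^t
-\frac{n(n-2)}{6}\mu^t.
\]
\item[(b)] For $1\le\abs i<j\le n$, equation~\eqref{eq:pair} holds with these
values of $\lambda$ and $\mu$. For $1\le i\le n$,
\[
\Prob\bigl(\pi^{(t)}_{-i}>\pi^{(t)}_i\bigr)=\frac12-\frac12\lambda^t.
\]
\end{enumerate}
\end{theo}
\begin{proof}
For $n=1$ both formulas reduce to $\frac12(1-(-1)^t)$, as they should, so let
$n\ge2$. The group preserves the set of roots of $D_n$ and the set of roots
$\pm e_k$, and we split $\sgn$ on each set separately.

The $N=n^2$ reflections of $B_n$ are those of $D_n$ and the $n$ changes of sign
of one coordinate. A root $e_j-e_i$ of $D_n$ is fixed by $n-2$ of the sign
changes, and the other two send it to the opposite vectors $\pm(e_j+e_i)$. So
for an odd function $f$ on these roots, passing from $D_n$ to $B_n$ adds
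$(n-2)f$ to $Mf$. The functions $q$ and $g$ of type D are odd, with eigenvalues
$n^2-3n+2$ and $n^2-5n+4$. They therefore remain eigenfunctions, now with
eigenvalues $n^2-2n=N\lambda$ and $n^2-4n+2=N\mu$.

Each of the $2n$ roots $\pm e_k$ is sent to each of the others by exactly one
reflection, and is fixed by the remaining $n^2-2n+1$. The signs of these $2n$
roots add up to zero, so here $M\sgn=(n^2-2n)\sgn$, and we take $q=\sgn$ and
$g=0$.

Now (b) is~\eqref{eq:prob}, and (a) is~\eqref{eq:length} with
$K=\frac{n(2n-1)}{3}+n=\frac{2n(n+1)}{3}$.
\end{proof}

\section{Conclusion and further directions}\label{sec:end}
\noindent
Lemma~\ref{lm:main} applies to every irreducible simply laced root system, say
of rank $d$. Indeed, the map $x\mapsto\sum_{\beta\in P}\ip x\beta\beta$ on the
span of the roots is symmetric and commutes with the irreducible action of $W$.
It is therefore a scalar $h$, and taking the trace gives $h=2N/d$, the Coxeter
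number. For roots of squared length $2$, the strange formula of Freudenthal and
de Vries~\cite{fdv} reads $\ip\sigma\sigma=dh(h+1)/3$. Hence~\eqref{eq:length}
becomes
\[
E^W_{T,\ell}(t)=\frac{dh}{4}-\frac{d(h+1)}{6}\left(1-\frac2d\right)^t
-\frac{d(h-2)}{12}\left(1-\frac4d\right)^t,
\]
with the parameters in the table below. Its last three columns are not covered
by~\cite{sjostrand}.
\[
\begin{array}{c||c|c|c|c|c}
W & A_{n-1} & D_n & E_6 & E_7 & E_8\\
\hline\hline
d & n-1 & n & 6 & 7 & 8\\
\hline
h & n & 2n-2 & 12 & 18 & 30
\end{array}
\]

We have not treated $F_4$, $H_3$ and $H_4$. Is there a single identity that
covers all finite Coxeter groups? One may also ask whether a similar
conjugation gives the variance of the length, for which two roots must be
followed at once. Products of random \emph{simple} reflections need other
ideas, because the simple reflections are in general not closed under
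conjugation.

\end{document}
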